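# The local 4/5 law follows from the 4/3 law by incompressibility alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novack proved that $L^3$ weak solutions of the Euler and Navier–Stokes equations satisfy local versions of the 4/3, 4/5 and 4/15 laws. We give a short, self-contained proof of the full theorem. The new ingredient is an identity valid for every divergence-free $L^3$ field. It expresses the longitudinal structure function as a radial average of the mixed one, plus the divergence of an explicit field that tends to zero. The equations of motion are then needed only for one scalar energy balance.

## 1. Introduction

### The theorem

Let $d\ge2$, $\nu\ge0$ and $Q=(0,T)\times\mathbb T^d$. Repeated indices are summed, and terms with a factor $\nu$ are absent when $\nu=0$. Put

$$
X=L^3(Q)\cap C([0,T];L^2(\mathbb T^d)),\qquad Y=L^{3/2}(Q)+L^1(0,T;L^2(\mathbb T^d)).
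$$

Hölder's inequality gives $\|ab\|_{L^1(Q)}\le\|a\|_X\|b\|_Y$.

We consider distributional solutions of

$$
\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=\nu\Delta u+f,\qquad \operatorname{div}u=0, \tag{1}
$$

with $u\in X$, $\nu\nabla u\in L^2(Q)$ and $f\in Y$. We normalize $p$ to have zero spatial mean, which changes neither $\nabla p$ nor $\operatorname{div}(pu)$. Taking the divergence of (1) and using the boundedness of the Riesz transforms on $L^{3/2}(\mathbb T^d)$ gives

$$
p=(-\Delta)^{-1}\big(\partial_i\partial_j(u_iu_j)-\operatorname{div}f\big)\in Y .
$$

So the energy defect $D\in\mathcal D'(Q)$ is well defined by

$$
-2D=\partial_t|u|^2+\operatorname{div}\big(|u|^2u+2pu\big)-2f\cdot u-\nu\Delta|u|^2+2\nu|\nabla u|^2. \tag{2}
$$

Let $B$ be the unit ball of $\mathbb R^d$. We write $\langle\cdot\rangle_B$ and $\langle\cdot\rangle_{\partial B}$ for normalized averages in a variable $z$. For a scale $\ell>0$ and a function $g(t,x)$, set

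$$
g'=g(t,x+\ell z),\qquad w=u'-u .
$$

The mixed, longitudinal and transverse structure functions are the following elements of $L^1(Q)$:

$$
\begin{aligned}
S_I(\ell)&=\big\langle (z\cdot w)\,|w|^2\big\rangle_{\partial B},\\
S_L(\ell)&=\big\langle (z\cdot w)^3\big\rangle_{\partial B},\\
S_T(\ell)&=\big\langle (z\cdot w)\,|w-(z\cdot w)z|^2\big\rangle_{\partial B}=S_I(\ell)-S_L(\ell).
\end{aligned}
$$

**Theorem 1** (Novack [1, Theorem 1]). *Let $u\in X$ solve (1), with $\nu\nabla u\in L^2(Q)$ and $f\in Y$. Then, in the sense of distributions as $\ell\to0$,*

$$
\frac{S_I(\ell)}{\ell}\to-\frac4d\,D,\qquad
\frac{S_L(\ell)}{\ell}\to-\frac{12}{d(d+2)}\,D,\qquad
\frac{S_T(\ell)}{\ell}\to-\frac{4(d-1)}{d(d+2)}\,D .
$$

In the notation of [1], the three limits exist and $D_I[u]=D_L[u]=D_T[u]=D$. Both classes of forces allowed there are contained in $Y$. Test functions that do not vanish at $t=0,T$ are covered in Section 5.

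### Previous work

Duchon and Robert [2] proved the local 4/3 law for the three-dimensional Euler equations, assuming that $S_I(\ell)/\ell$ has a limit. Eyink [3] proved the local 4/5 and 4/15 laws under the analogous assumption. He derived separate longitudinal and transverse energy balances, using the matrix kernels $\varphi(z)\,z\otimes z/|z|^2$ and $\varphi(z)(I-z\otimes z/|z|^2)$.

Novack [1] removed these assumptions. He cuts off the singularity of the matrix kernels, derives all three balances, and lets $\varphi$ tend to the normalized indicator of a ball. An unwanted term remains in the longitudinal balance. He cancels it using the transverse balance with a second kernel, proportional to $(1-|z|^2)_+$.

Two-parameter mollifiers of the same kind have since been used for helicity [4] and passive scalars [5]. In the averaged settings of [6, 7], the 4/5 law is obtained from the 4/3 law by using the equations a second time, with a longitudinal matrix kernel. Drivas [8, §4] presents the laws for locally dissipative Euler solutions and over finite ranges of scales. Chen and Zhong [9, §5] treat the stochastic Euler equations, also passing from the 4/3 law to the 4/5 law.

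Novack's is the only proof of the full statement of Theorem 1 that I know. The comparison below is with that proof; I have not made a line-by-line comparison with [8, 9].

### What is new

We replace the longitudinal and transverse balances by the following identity. It involves no equation of motion, and so no pressure, force, viscosity or time derivative.

**Theorem 2.** *Let $u\in L^3(Q)$ be any divergence-free vector field. Define*

$$
h_{ij}(z)=z_iz_j-\tfrac12(1-|z|^2)\delta_{ij},\qquad
R_\ell=\big\langle h_{ij}\,u_i'u_j'\,(u'-3u)\big\rangle_B .
$$

*Then for every $\ell>0$,*

$$
\frac{S_L(\ell)}{\ell}=3\int_0^1 r^{d+1}\,\frac{S_I(r\ell)}{r\ell}\,dr+\frac1d\operatorname{div}R_\ell , \tag{3}
$$

*and $R_\ell\to0$ in $L^1(Q)$ as $\ell\to0$.*

Averaging in $x$ removes the divergence. For $d=3$, what remains is the integrated form of the classical relation $3\ell^3S_I=\partial_\ell(\ell^4S_L)$ of homogeneous turbulence; see [10, §6.2], and [11, 12] for results without isotropy. The local identity (3), with a remainder that vanishes under the sole assumption $u\in L^3$, appears to be new.

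For the 4/3 law we use the computation of Duchon and Robert, with Novack's choice of the ball as kernel. We apply it to the ball average directly, since that average already gains the one derivative required.

| | Proof in [1] | This proof |
|---|---|---|
| Energy balances derived from (1) | three | one |
| Kernel regularizations to remove | two | none |
| Kernels | include matrices singular at $0$ | polynomials on $B$ |
| Pressure in the 4/5 law | needs auxiliary potentials | does not appear |
| Source of the 4/5 constant | masses of matrix and pressure kernels | $3\int_0^1r^{d+1}\,dr$ |

No result from the references is used in the proofs.

## 2. Averages over balls

Let $Z$ be $X$, $Y$, or $L^q(Q)$ with $1\le q<\infty$, and let $h(z)$ be a polynomial. Translations in $x$ are isometries of $Z$ and act strongly continuously. For $X$, this uses the compactness of $\{g(t):0\le t\le T\}$ in $L^2$.

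By Minkowski's inequality, the maps $g\mapsto\langle hg'\rangle_B$ and $g\mapsto\langle hg'\rangle_{\partial B}$ are therefore bounded on $Z$, and

$$
\langle hg'\rangle_B\to\langle h\rangle_B\,g\quad\text{in }Z\text{ as }\ell\to0. \tag{4}
$$

These maps are convolutions in $x$, so they commute with derivatives. Our main tool is the formula

$$
\ell\,\partial_k\langle hg'\rangle_B=d\,\langle z_k\,h\,g'\rangle_{\partial B}-\langle(\partial_{z_k}h)\,g'\rangle_B . \tag{5}
$$

For smooth $g$ this is the divergence theorem, because $\ell\,\partial_{x_k}g'=\partial_{z_k}g'$ and $|\partial B|=d|B|$. It extends to $g\in L^1(Q)$ by density. In particular, for fixed $\ell$,

$$
g\in Z\quad\Longrightarrow\quad\nabla\langle hg'\rangle_B\in Z. \tag{6}
$$

We also use the rule $u\cdot\nabla G=\operatorname{div}(Gu)$ for divergence-free $u$. By mollification of $G$, it holds when $u\in L^3$ and $G,\nabla G\in L^{3/2}$, and when $u\in X$ and $G,\nabla G\in Y$.

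## 3. Proof of Theorem 2

We have $h_{ij}=z_iz_j$ on $\partial B$, and $\partial_{z_k}h_{ij}=\delta_{ij}z_k+\delta_{jk}z_i+\delta_{ki}z_j$. So (5) gives

$$
A_{ijk}g:=\ell\,\partial_k\langle h_{ij}g'\rangle_B
=d\,\langle z_iz_jz_k\,g'\rangle_{\partial B}-\big\langle(\delta_{ij}z_k+\delta_{jk}z_i+\delta_{ki}z_j)\,g'\big\rangle_B .
$$

The right side is **symmetric in $i,j,k$**. Replace $g'$ there by $w_iw_jw_k$, sum over the indices, and expand $w=u'-u$. By the symmetry,

$$
\begin{aligned}
d\,S_L(\ell)-3\big\langle(z\cdot w)|w|^2\big\rangle_B
={}&A_{ijk}(u_iu_ju_k)-3u_k\,A_{ijk}(u_iu_j)\\
&+3u_iu_j\,A_{ijk}u_k-u_iu_ju_k\,A_{ijk}1 .
\end{aligned}
$$

The second line vanishes, since $A_{ijk}u_k=\ell\langle h_{ij}(\operatorname{div}u)'\rangle_B=0$ and $A_{ijk}1=0$. The two remaining terms on the right add up to $\ell\operatorname{div}R_\ell$, by (6) and $\operatorname{div}u=0$. In polar coordinates,

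$$
\big\langle(z\cdot w)|w|^2\big\rangle_B=d\int_0^1r^d\,S_I(r\ell)\,dr .
$$

Dividing by $d\ell$ proves (3).

Since $\langle z_iz_j\rangle_B=\delta_{ij}/(d+2)$ and $\langle1-|z|^2\rangle_B=2/(d+2)$, we have $\langle h_{ij}\rangle_B=0$. By (4),

$$
\langle h_{ij}u_i'u_j'u'\rangle_B\to0\ \text{ in }L^1(Q),\qquad
\langle h_{ij}u_i'u_j'\rangle_B\to0\ \text{ in }L^{3/2}(Q).
$$

As $u\in L^3(Q)$, it follows that $R_\ell\to0$ in $L^1(Q)$. ∎

## 4. The 4/3 law

Let $u$ be as in Theorem 1, and write $\bar g=\langle g'\rangle_B$. Formula (5) with $h=1$ reads $\partial_k\bar g=\frac d\ell\langle z_kg'\rangle_{\partial B}$. Apply it to each term of

$$
(z\cdot w)|w|^2=z_k(u_k'-u_k)\big(|u'|^2-2u_iu_i'+|u|^2\big).
$$

The terms with the factor $|u|^2$ drop out, because $\operatorname{div}\bar u=0$ and $\langle z_k\rangle_{\partial B}=0$. We obtain

$$
\frac d\ell\,S_I(\ell)=2N_\ell+\operatorname{div}\Big(\overline{|u|^2u}-\overline{|u|^2}\,u\Big),
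\qquad N_\ell:=u_iu_k\,\partial_k\bar u_i-u_i\,\partial_k\overline{u_iu_k}. \tag{7}
$$

The field under the divergence tends to $0$ in $L^1(Q)$ by (4). It remains to show that $N_\ell\to-2D$.

Write (1) as

$$
\partial_tu_i+\partial_k\Sigma_{ik}=f_i,\qquad \Sigma_{ik}=u_iu_k+p\,\delta_{ik}-\nu\,\partial_ku_i\in Y .
$$

By (6), we have $\bar u,\nabla\bar u\in X$ and $\partial_t\bar u_i=\bar f_i-\partial_k\bar\Sigma_{ik}\in Y$. For $\phi\in C_c^\infty(Q)$, we may therefore take $\psi=\phi\bar u$ in the weak formulation

$$
\int_Q\big(u\cdot\partial_t\psi+\Sigma_{ik}\,\partial_k\psi_i+f\cdot\psi\big)=0 .
$$

Indeed, the space-time mollifications of $\psi$ and $\nabla\psi$ converge in $X$, and those of $\partial_t\psi$ converge in $Y$. Each term pairs an element of $X$ with one of $Y$, so it passes to the limit. The result is

$$
\partial_t(u\cdot\bar u)+\partial_k(\bar u_i\Sigma_{ik})-f\cdot\bar u-\bar f\cdot u
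=\Sigma_{ik}\,\partial_k\bar u_i-u_i\,\partial_k\bar\Sigma_{ik}.
$$

On the right side, the three parts of $\Sigma$ contribute as follows.

- The convective part gives $N_\ell$.
- The pressure gives $p\operatorname{div}\bar u-u\cdot\nabla\bar p=-\operatorname{div}(\bar pu)$.
- If $\nu>0$, then $\nabla^2\bar u\in L^2(Q)$ by (6), and the viscous part gives
$$
-\nu\nabla u:\nabla\bar u+\nu u\cdot\Delta\bar u=\nu\,\partial_k(u_i\partial_k\bar u_i)-2\nu\nabla u:\nabla\bar u .
$$

Rearranging,

$$
\begin{aligned}
N_\ell={}&\partial_t(u\cdot\bar u)+\operatorname{div}\big((u\cdot\bar u)u+p\bar u+\bar pu\big)-f\cdot\bar u-\bar f\cdot u\\
&-\nu\Delta(u\cdot\bar u)+2\nu\nabla u:\nabla\bar u .
\end{aligned} \tag{8}
$$

By (4), $\bar u\to u$ in $X$, $(\bar p,\bar f)\to(p,f)$ in $Y$, and $\nu\nabla\bar u\to\nu\nabla u$ in $L^2(Q)$. Thus every product in (8) converges in $L^1(Q)$. Comparison with (2) gives $N_\ell\to-2D$, and (7) yields

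$$
\frac{S_I(\ell)}{\ell}\to-\frac4d\,D. \tag{9}
$$

## 5. Proof of Theorem 1

The first limit is (9). Fix a test function $\phi$ and put $a(s)=s^{-1}\int_Q\phi\,S_I(s)$. By (9), $a(r\ell)\to-\frac4dD(\phi)$ as $\ell\to0$, uniformly for $0<r\le1$. Theorem 2 then gives

$$
\int_Q\phi\,\frac{S_L(\ell)}\ell
=3\int_0^1r^{d+1}a(r\ell)\,dr-\frac1d\int_Q\nabla\phi\cdot R_\ell
\ \longrightarrow\ -\frac{12}{d(d+2)}\,D(\phi).
$$

This is the second limit. The third follows from $S_T=S_I-S_L$ and

$$
\frac4d-\frac{12}{d(d+2)}=\frac{4(d-1)}{d(d+2)}. \qquad ∎
$$

**Initial and final times.** The three limits also hold against every $\phi\in C^\infty([0,T]\times\mathbb T^d)$. In that case the time derivative in (2) has its usual meaning, with $u(0)=u_0$:

$$
(\partial_t|u|^2)(\phi)=\Big[\int_{\mathbb T^d}\phi\,|u|^2\,dx\Big]_{t=0}^{t=T}-\int_Q|u|^2\,\partial_t\phi .
$$

To see this, fix $\ell$ and test (3), (7) and (8) with $\chi_m(t)\phi$, where $\chi_m$ are standard cutoffs increasing to $\mathbf 1_{(0,T)}$. Only (8) contains a time derivative. Since $u\cdot\bar u\in C([0,T];L^1)$, letting $m\to\infty$ produces the single extra term $\big[\int\phi\,u\cdot\bar u\,dx\big]_0^T$. As $\ell\to0$, this tends to $\big[\int\phi|u|^2dx\big]_0^T$, because $\bar u\to u$ in $X$. The rest of the proof is unchanged.

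## 6. Two remarks

**Where the polynomial comes from.** The matrix $h_{ij}\mathbf 1_B$ is the Hessian of $\Phi(z)=\frac18(1-|z|^2)_+^2$. This explains both properties used in Section 3: its mean is zero, and its gradient $\nabla^3\Phi$ is a symmetric tensor. The measure $\nabla^3\Phi$ has a part on the sphere, which produces $S_L$, and a part inside the ball, which produces the radial average of $S_I$.

**Exact balances at a fixed scale.** The applications in [1] use energy balances at a fixed $\ell>0$. The proof above also provides such balances. Let $E_\ell$ be the right side of (8) plus $\frac12\operatorname{div}\big(\overline{|u|^2u}-\overline{|u|^2}\,u\big)$. Let $\widetilde E_\ell$ be the same expression with each average $\bar g$ replaced by

$$
\tilde g=(d+2)\int_0^1r^{d+1}\big\langle g(t,x+r\ell z)\big\rangle_B\,dr=\frac{d+2}{2}\big\langle(1-|z|^2)\,g'\big\rangle_B .
$$

The expression $E_\ell$ is linear in the averaging operator, so (7), (8) and (3) give

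$$
\frac{d}{2\ell}\,S_I(\ell)=E_\ell,\qquad
\frac{d(d+2)}{6\ell}\,S_L(\ell)=\widetilde E_\ell+\frac{d+2}{6}\operatorname{div}R_\ell .
$$

Up to an explicit divergence, the 4/5 law is thus the Duchon–Robert balance for the scalar kernel $(1-|z|^2)_+$.

## References

1. M. Novack, *Scaling laws and exact results in turbulence* (also titled *Scaling laws and exact results in deterministic flows*), arXiv:2310.01375.
2. J. Duchon and R. Robert, *Inertial energy dissipation for weak solutions of incompressible Euler and Navier–Stokes equations*, Nonlinearity 13 (2000), 249–255.
3. G. L. Eyink, *Local 4/5-law and energy dissipation anomaly in turbulence*, Nonlinearity 16 (2003), 137–145.
4. D. W. Boutros and E. S. Titi, *On the conservation of helicity by weak solutions of the 3D Euler and inviscid MHD equations*, arXiv:2410.00813.
5. M. Bagnara, D. W. Boutros, C. De Lellis and S. Mayboroda, *Regularity thresholds for anomalous dissipation and related phenomena in passive scalars*, arXiv:2603.11466.
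6. J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, *A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier–Stokes equations*, arXiv:1803.09695.
7. M. Hofmanová, U. Pappalettera, R. Zhu and X. Zhu, *Kolmogorov 4/5 law for the forced 3D Navier–Stokes equations*, arXiv:2304.14470.
8. T. D. Drivas, *Mathematical theorems on turbulence*, arXiv:2601.09619.
9. G. Chen and W. Zhong, *Dissipative weak solutions to the three-dimensional stochastic Euler equations*, arXiv:2610.36819.
10. U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov*, Cambridge University Press, 1995.
11. R. J. Hill, *Applicability of Kolmogorov's and Monin's equations of turbulence*, J. Fluid Mech. 353 (1997), 67–81.
12. Q. Nie and S. Tanveer, *A note on third-order structure functions in turbulence*, Proc. R. Soc. Lond. A 455 (1999), 1615–1635.
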